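\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathbf E}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\pVar}{\widetilde{\mathrm{Var}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
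\DeclareMathOperator{\sign}{sign}

\title{List Decodable Regression with Few Moments and Few Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In list-decodable linear regression, only a $\beta$-fraction of the labelled examples in $\R^d$ follow a linear model, and the task is to output a short list of linear functions, one of which is close to that model. The known efficient algorithms need at least $d^{\poly(1/\beta)}$ samples, from a distribution whose anti-concentration has a Sum-of-Squares certificate. We remove each of these requirements.
\begin{itemize}
\item \emph{No certificates.} Suppose only that the inliers are anti-concentrated and have bounded $p$-th moments for some $p>2$. We find a list of size $O(1/\beta)$ in time $\exp(d^{1-\theta})$, where $\theta=\Theta(\min\{1,(p-2)\beta^2\})$.
\item \emph{Any sample size.} For standard Gaussian inliers and every $1\le s\le d$, we solve the problem with $O_\beta\big(d\,(d/s)^{\lfloor 1/\beta\rfloor-1}\log(2d/s)\big)$ samples in time $\exp(O_\beta(s\log(2d/s)))$.
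\end{itemize}
Lower bounds against low-degree polynomials match $\theta$ up to an absolute constant, and match the sample size up to its logarithmic factor when $1/\beta$ is not an integer. They also indicate that no finite number of moments suffices for polynomial time. The main tool is a central limit theorem for pseudo-distributions.
\end{abstract}

\tableofcontents

\section{Introduction}

When outliers outnumber the genuine data, no single estimate can be trusted. One can still ask for a short list that contains a good estimate. This paper concerns that question for linear regression.

The input consists of examples $(X_i,y_i)\in\R^d\times\R$ for $i\in[N]$, and parameters $0<\beta\le 1/2$ and $\rho,\sigma>0$. We are promised a set $S$ of at least $\beta N$ \emph{inliers} and a vector $\ell^*$ with
\begin{equation}\label{eq:promise}
\norm{\ell^*}\le\rho,\qquad \E_{i\in S}\,(y_i-\ip{\ell^*,X_i})^2\le\sigma^2 .
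\end{equation}
The noise is otherwise arbitrary, and so are the examples outside $S$.

Raghavendra and Yau \cite{RY}, and independently Karmalkar, Klivans and Kothari \cite{KKK}, gave the first efficient algorithms, based on the Sum-of-Squares (SoS) hierarchy. The main theorem of \cite{RY} assumes that the first $O(1/\beta^4)$ empirical moments of the inliers are close to those of a known distribution. That distribution must have SoS certificates for its anti-concentration and its fourth moments, and the noise must be hypercontractive. From $N=d^{O(1/\beta^4)}$ samples the algorithm achieves error $O(\sigma/\beta^{3/2})$, with a list of size $(\rho/\sigma)^{O(\log(1/\beta))}$.

Two of these requirements persist in the later work that we know of: the certificate, and a sample size that is at least a large power of $d$. Neither is needed information-theoretically \cite{KKK,DKPPS}. Yet without either one, we are aware of no algorithm that runs in less than exponential time.

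\paragraph{Our Results.}
The first theorem applies to every anti-concentrated set of inliers with slightly more than two moments. It involves no certificate and no distributional model.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all $p>2$ and $B,\delta>0$. Suppose that \eqref{eq:promise} holds, and that for every unit vector $u$,
\begin{enumerate}
\item (moments) $\E_{i\in S}|\ip{X_i,u}|^p\le B^p$;
\item (anti-concentration) $\Pr_{i\in S}\big[|\ip{X_i,u}|\le\delta\big]\le\beta/2$.
\end{enumerate}
Then a randomized algorithm outputs at most $\lceil 24/\beta\rceil$ vectors, and with probability $0.99$ one of them satisfies
\[
\norm{\ell-\ell^*}\le 32\,\sigma/\delta .
\]
Its running time is $C\exp(d^{1-\theta})\cdot\poly(N,\log(2+B\rho/\sigma))$, where $\theta=c\min\{1,(p-2)\beta^2\}$ and $C$ depends only on $p$, $\beta$ and $B/\delta$.
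\end{theorem}

The distributions treated in \cite{RY} satisfy these hypotheses with $p=4$ and $\delta=\Omega(\beta)$, so the error there is $O(\sigma/\beta)$. For i.i.d.\ inliers, $\tilde O(d^{p/2})$ samples suffice (Corollary~\ref{cor:iid}). One may always lower $p$. Hence $d^{1+\eps}$ samples give subexponential time for every anti-concentrated distribution with $2+\eps$ moments.

For Gaussian inliers we determine the whole trade-off between samples and time.

\begin{theorem}\label{thm:gauss}
Let $m=\lfloor1/\beta\rfloor$. There is $C=C(\beta)$ such that the following holds for every integer $1\le s\le d$. Suppose that \eqref{eq:promise} holds, that $\{X_i\}_{i\in S}$ are i.i.d.\ $N(0,I_d)$, and that
\[
N\ge C\,d\,(d/s)^{m-1}\log(2d/s).
\]
Then an algorithm running in time $C\,(2d/s)^{O(s+m)}\poly(N,\log(2+\rho/\sigma))$ outputs at most $2/\beta$ vectors, and with probability $0.99$ one of them is within $C\sigma$ of $\ell^*$.
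\end{theorem}

At one end the running time is polynomial. With $N=d^{1+\eps}$ and $\eps<m-1$ it is $\exp(\tilde O(d^{1-\eps/(m-1)}))$. At the other end, $O_{\beta,\eps}(d)$ samples give time $2^{\eps d}$.

Both theorems have matching lower bounds in the low-degree model, in which degree $D$ stands for time $\exp(\tilde\Theta(D))$ \cite{KWB}. We call a task \emph{$D$-hard} if solving it distinguishes two distributions that polynomials of degree $D$ cannot separate (Definition~\ref{def:hard}).

\begin{theorem}\label{thm:lower}
The following hold with $\rho=O(1)$ and any sufficiently small constant $\sigma>0$. The constants $c,C>0$ may depend on $\beta$ and $p$, and $C_1$ is absolute.
\begin{enumerate}
\item[(a)] If $1/\beta$ is not an integer, $d$ is large and $N\ge Cd$, then the task of Theorem~\ref{thm:gauss} is $D$-hard for $D=c\,d\,(d/N)^{1/(m-1)}$.
\item[(b)] If $\beta\le1/100$ and $p\ge2$, then there are $B,\delta$ such that, for infinitely many $d$ and some $N=\poly(d)$, the task of Theorem~\ref{thm:main} is $D$-hard for $D=c\,d^{1/(1+C_1(p-2)\beta^2)}$.
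\end{enumerate}
\end{theorem}

In this model, then, the problem is exponentially hard at $p=2$. For every finite $p>2$ its complexity lies strictly between polynomial and exponential, and $\theta$ has the right order throughout.

Three limitations remain. Theorem~\ref{thm:lower} is evidence of hardness and does not bound all algorithms. For $p\gg1/\beta^2$ the exponent of $d$ is only known to lie between $\Omega(1/(p\beta^2))$ and $1-c$, and we could not decide whether it tends to zero with $p$. Finally, the constant in the error bound of Theorem~\ref{thm:gauss} depends on $\beta$ in a way that we have not optimized.

\paragraph{Related Work.}

\paragraph{List Decodable Regression.}
The list-decodable model is due to \cite{BBV,CSV}. Under certifiable anti-concentration, \cite{KKK} obtain list size $O(1/\beta)$ and error about $\sigma/\beta$. Ivkov and Kothari \cite{IK} recover $\ell^*$ exactly in the noiseless Gaussian case, from $d^{\tilde O(1/\beta^6)}$ samples. Bakshi et al.\ \cite{BKRTV} give quasi-polynomial certificates for certain nearly independent distributions with strictly subexponential tails. For Gaussian inliers, Diakonikolas et al.\ \cite{DKPPS} give an exhaustive search that uses $O(d/\beta^3)$ samples, and a statistical query lower bound of $d^{\Omega(1/\sqrt\beta)}$. Our hard instances use their idea of reweighting the label distribution to make moment matching possible.

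\paragraph{Certificates and Rounding.}
The moments of subgaussian distributions are always certifiable \cite{DHPT}. If only the $q$-th moments are bounded, the polynomial-time certificates of Hopkins and Tiegel \cite{HT} lose a factor $d^{1/4-1/(2q)}$. We take the Frobenius objective and the iterative contraction from \cite{RY}, who credit the former to \cite{HS}. Our measurement process is a polynomial form of Eldan's stochastic localization \cite{Eldan}, and is related to correlation rounding \cite{BRS,RT}. Reweighting by squares of random linear forms appears in \cite{BKS}; see \cite{JWX,AHR} for recent rounding methods on the sphere. The new point here is that the process makes the \emph{higher} moments of most projections Gaussian.

\paragraph{Subexponential Trade-offs.}
Trade-offs of the shape in Theorem~\ref{thm:gauss} are known for random constraint satisfaction \cite{RRS}, tensor PCA \cite{WEM,Hastings} and planted sparse vectors \cite{GHR}. Like \cite{Hastings}, we work with matrices acting on symmetric tensors. We combine them with the filtering method of \cite{DKKLMS}.

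\section{Preliminaries}

We work with real arithmetic and treat semidefinite programs as solved exactly. Running times are expected running times.

\subsection{Sum-of-Squares Toolkit}

A \emph{positive functional} of even degree $D$ is a linear functional $\Lambda$ on the polynomials of degree at most $D$ in $v\in\R^n$ that is nonnegative on squares and is zero on every polynomial that vanishes on the unit sphere. If $\Lambda[1]=1$, it is a \emph{pseudoexpectation}, written $\pE$. Optimizing over such functionals is an SDP of size $\binom{n+D}{D}^{O(1)}$. They satisfy the Cauchy--Schwarz inequality. For a unit vector $x$, the polynomial $1-\ip{x,v}^2$ agrees on the sphere with a sum of squares, so $|\pE\ip{x,v}^j|\le1$ for $j\le D$.

\begin{fact}[One variable; see \cite{Szego}]\label{fact:uni}
A univariate polynomial that is nonnegative on $\R$ is a sum of squares. One of degree at most $2k$ that is nonnegative on $[y-r,y+r]$, where $r>0$, equals $\sigma_0(t)+(r^2-(t-y)^2)\sigma_1(t)$ for sums of squares $\sigma_0,\sigma_1$, both terms having degree at most $2k$. If $\pE$ has degree at least $2k+2$, then for each $x$ some real random variable has the moments $\pE\ip{x,v}^j$, $j\le2k$.
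\end{fact}

The last statement is Gauss quadrature. It lets us apply the inequalities of H\"older and Jensen to a single linear form.

\subsection{Probability Toolkit}

We write $\gamma$ for the standard Gaussian measure on $\R$ and $h_j$ for its orthonormal Hermite polynomials.

\begin{fact}\label{fact:cms}
There is an absolute constant $C_0$ such that, for every interval $J$ and even $k\ge2$, some polynomial $P\ge\one_J$ of degree at most $k$ has $\E_\gamma P\le\gamma(J)+C_0/\sqrt k$.
\end{fact}

This is the Chebyshev--Markov--Stieltjes construction \cite[\S3.41]{Szego}, together with the bound $O(1/\sqrt k)$ on the Gauss--Hermite weights.

\begin{fact}\label{fact:mart}
For a martingale $M_0,\dots,M_T$ and $q\ge2$, we have $\sum_i\E|M_{i+1}-M_i|^q\le2^q\,\E|M_T|^q$.
\end{fact}

This follows by Riesz--Thorin interpolation between $q=2$ and $q=\infty$.

\begin{fact}[Matrix Bernstein \cite{Tropp}]\label{fact:bern}
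Let $Y_1,\dots,Y_n$ be independent mean-zero $M\times M$ matrices such that $\norm{Y_i}$, $\norm{\E Y_iY_i^\top}$ and $\norm{\E Y_i^\top Y_i}$ are at most $R$. Then $\E\norm{\frac1n\sum_iY_i}=O(\sqrt\xi+\xi)$, where $\xi=R\log(2M)/n$.
\end{fact}

We also use the VC inequality \cite{Vershynin}: for $n$ i.i.d.\ points in $\R^d$, with probability $0.9999$ the empirical measure of every slab is within $O(\sqrt{d/n})$ of its true measure.

\subsection{Organization}
Section~\ref{sec:overview} presents the SDP and states the rounding theorem, and Section~\ref{sec:iterate} deduces Theorem~\ref{thm:main}. Sections~\ref{sec:measure} and~\ref{sec:round} prove the rounding theorem. Sections~\ref{sec:gauss} and~\ref{sec:lower} prove Theorems~\ref{thm:gauss} and~\ref{thm:lower}, and do not depend on Sections~\ref{sec:overview}--\ref{sec:round}.

\section{Technique Overview: Regression without Certificates}\label{sec:overview}

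Earlier algorithms need a certificate because they apply anti-concentration to a pseudo-distribution. We instead round the SDP solution to an actual random vector that fits almost as many inliers. Anti-concentration is then applied only to actual vectors.

Suppose that we hold a finite set $\cC$ of centers, one of which is within $\rho$ of $\ell^*$. Fix $n>d$ and put $x_i=(X_i/B,0)\in\R^n$. Let $v'$ denote the first $d$ coordinates of $v\in\R^n$. As $v$ ranges over the unit sphere, $\ell=c+\rho v'$ ranges over the ball of radius $\rho$ about $c$. The condition $|y_i-\ip{\ell,X_i}|\le4\sigma$ says that $\ip{x_i,v}$ lies in a certain interval $I_{c,i}$.

\begin{definition}
Let $\Lambda$ be a positive functional of degree $D$ and let $I=[y-r,y+r]$ with $r>0$. A \emph{witness under $\Lambda$ for $\ip{x,v}\in I$} is a positive functional $\Lambda'$ of degree $D$ such that $\Lambda-\Lambda'$ is positive and $\Lambda'[(r^2-(\ip{x,v}-y)^2)q^2]\ge0$ whenever $\deg q<D/2$.
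\end{definition}

One should think of $\Lambda'[f]$ as $\Lambda[wf]$, where $w$ indicates that the example is selected.

\begin{algo}[RegressionSDP$(\cC,\rho)$]\label{alg:sdp}
The variables are positive functionals $\Lambda_c$ of degree $D$ for $c\in\cC$, and witnesses $\Lambda_{c,i}$ under $\Lambda_c$ for $\ip{x_i,v}\in I_{c,i}$. Put $\omega_i=\sum_c\Lambda_{c,i}[1]$ and $M=\frac{15}{16}\beta N$. Minimize $\sum_i\omega_i^2$ subject to $\sum_c\Lambda_c[1]=1$ and $\sum_i\omega_i=M$.
\end{algo}

Let $S'=\{i\in S:|y_i-\ip{\ell^*,X_i}|\le4\sigma\}$. By \eqref{eq:promise}, $|S'|\ge\frac{15}{16}|S|\ge M$.

\begin{lemma}[Frobenius minimization, as in \cite{RY,KKK}]\label{lem:frob}
If some center is within $\rho$ of $\ell^*$, then the SDP is feasible, and its optimum satisfies $\E_{i\in S}[\one_{S'}(i)\,\omega_i]\ge\frac78\beta$.
\end{lemma}
\begin{proof}
Evaluation at a point $v$ that represents $\ell^*$ gives a feasible solution with $\omega^*=(M/|S'|)\one_{S'}$. By convexity, the optimum satisfies $\ip{\omega,\omega^*}\ge\norm\omega^2\ge M^2/N$. Thus $\E_{i\in S'}\omega_i\ge\frac{15}{16}\beta$, and $(15/16)^2>7/8$.
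\end{proof}

The following theorem is the core of the paper. The procedure in it does not see the points $x_i$, so the outliers cannot affect its guarantee.

\begin{theorem}[Gaussian rounding]\label{thm:round}
Let $p>2$ and $\eps,\eta\in(0,1)$. Let $k$ be the least even integer with $k\ge\max\{4,16C_0^2/\eps^2\}$, and put $\vartheta=\min\{\frac1{20},\frac{p-2}{40k}\}$. For $n\ge n_0(p,\eps,\eta)$ and even $D\ge n^{1-\vartheta/2}$, there is a randomized procedure that maps a degree-$D$ pseudoexpectation $\pE$ to a vector $\hat v\in\R^n$ in time $n^{O(D)}$, with the following property.

Let $(x_i)_{i\in S}$ be any finite family with $\E_{i\in S}|\ip{x_i,u}|^p\le\norm u^p$ for all $u$. Let $\Lambda_i$ be witnesses under $\pE$ for $\ip{x_i,v}\in I_i$. Then
\[
\E_{i\in S}\Big(\Lambda_i[1]-\Pr\big[\dist(\ip{x_i,\hat v},I_i)\le\eta\big]\Big)_+\le\eps .
\]
\end{theorem}

The procedure conditions $\pE$ on slightly more than $n^{1-\vartheta}$ noisy measurements of $v$. It then samples from the Gaussian with the resulting mean and covariance. The measurements are too few to locate $v$. They are enough to predict a vector such as $\E_i\ip{x_i,v}^jx_i$, up to a term that is linear in $v$. This predictability forces Stein's identity for the first $k$ moments of most $\ip{x_i,v}$. The central limit effect therefore comes from the randomness of $v$, which is why so little is needed from the $x_i$.

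\begin{lemma}\label{lem:step}
Assume the hypotheses of Theorem~\ref{thm:main}, and that some center is within $\rho$ of $\ell^*$. Take $\eps=\beta/8$, $\eta=\delta/(4B)$, $n=\max\{d+1,n_0\}$ and the least $D$ allowed in Theorem~\ref{thm:round}. Solve the SDP, choose $c$ with probability $\Lambda_c[1]$, round $\Lambda_c/\Lambda_c[1]$ to $\hat v$, and put $\ell=c+\rho\hat v'$. Then with probability at least $\beta/4$,
\[
\norm{\ell-\ell^*}\le8\sigma/\delta+\rho/4 .
\]
\end{lemma}
\begin{proof}
The two hypotheses imply $\delta<2B$, so $\eta<1$. Let $\phi$ be the fraction of $i\in S$ that lie in $S'$ and satisfy $|y_i-\ip{\ell,X_i}|\le4\sigma+\delta\rho/4$. Apply Theorem~\ref{thm:round} for each $c$ and average. With Lemma~\ref{lem:frob} this gives $\E\phi\ge\frac78\beta-\eps=\frac34\beta$. Hence $\phi>\beta/2$ with probability at least $\beta/4$. In that case $|\ip{X_i,\ell-\ell^*}|\le8\sigma+\delta\rho/4$ for more than a $\beta/2$-fraction of $S$, and anti-concentration gives the claim.
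\end{proof}

\section{Iterative Contraction}\label{sec:iterate}

One SDP handles all the current centers together, so the list does not grow from round to round.

\begin{algo}[ListDecode]
Put $\rho_j=2^{-j}\rho$, and let $J\ge0$ be least with $\rho_J\le32\sigma/\delta$. Start from $\cC_0=\{0\}$. For $j=0,\dots,J-1$, solve RegressionSDP$(\cC_j,\rho_j)$ and let $\cC_{j+1}$ consist of independent samples drawn as in Lemma~\ref{lem:step}. Draw $\lceil24/\beta\rceil$ samples in the last round and $\lceil(4/\beta)\ln(200J)\rceil$ in the others. Output $\cC_J$.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j<J$ we have $8\sigma/\delta+\rho_j/4\le\rho_{j+1}$. Suppose that $\cC_j$ contains a point within $\rho_j$ of $\ell^*$. By Lemma~\ref{lem:step}, $\cC_{j+1}$ contains a point within $\rho_{j+1}$, except with probability $e^{-6}$ in the last round and $1/(200J)$ in the others. The total failure probability is below $0.01$.

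Each round takes time $\poly(N,J,1/\beta)\,n^{O(D)}$, and $n^{O(D)}\le C\exp(d^{1-\vartheta/4})$. Since $k=\Theta(1/\beta^2)$, we have $\vartheta=\Theta(\min\{1,(p-2)\beta^2\})$.
\end{proof}

\begin{corollary}\label{cor:iid}
Suppose that the inlier covariates are i.i.d., with $\E|\ip{X,u}|^p\le B^p$ and $\Pr[|\ip{X,u}|\le\delta]\le\beta/10$ for all unit $u$. If $N\ge C(p,\beta)\,d^{p/2}\log(2d)$, then the conclusion of Theorem~\ref{thm:main} holds up to changes in the constants.
\end{corollary}
\begin{proof}
Keep the inliers with $\norm{X_i}\le2B\sqrt d$. Each is kept with probability at least $3/4$, so at least half are kept with high probability. By the VC inequality, at most a $\beta/4$-fraction of the kept points have $|\ip{X_i,u}|\le\delta$. Gu\'edon and Rudelson \cite{GR} show that $n$ i.i.d.\ vectors with $\norm Y\le2\sqrt d$ and $\sup_u\E|\ip{Y,u}|^p\le1$ satisfy
\[
\E\sup_u\tfrac1n\textstyle\sum_i|\ip{Y_i,u}|^p=O_p(1+d^{p/2}\log n/n),
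\]
where $u$ ranges over unit vectors. So Theorem~\ref{thm:main} applies to the kept points, with parameters $\beta/2$, $O_p(B)$ and $2\sigma$.
\end{proof}

\section{On Measuring SoS SDP Solutions}\label{sec:measure}

For $g\in\R^n$ put $\lambda_g(v)=\frac12(1+\ip{g,v})^2$. If $v$ is a unit vector, then $g\mapsto\lambda_g(v)$ is a probability density with respect to $N(0,I_n)$. Its mean is $v$ and its second moment is $I+vv^\top$, so its covariance is $I$. We call a sample from it a \emph{measurement} of $v$.

Since $\lambda_g$ is a square, a pseudoexpectation can be conditioned on a measurement. Put $\pE_0=\pE$. Given $\pE_t$, draw $g_{t+1}$ with density $\pE_t[\lambda_g]$ with respect to $N(0,I_n)$, and set
\[
\pE_{t+1}[f]=\pE_t[\lambda_{g_{t+1}}f]\,/\,\pE_t[\lambda_{g_{t+1}}].
\]
The density is at most $1+\norm g^2$, so rejection sampling is efficient. Each step lowers the degree by two. We run the process until a time $\bar t$ with $2\bar t+4k\le D$, and all times below are at most $\bar t$.

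Let $\bar v_t$ and $\Sigma_t$ be the mean and covariance of $v$ under $\pE_t$. Then $\norm{\bar v_t}\le1$ and $\tr\Sigma_t\le1$. We write $\EE$ for expectation over the measurements, and $\EE_t$ for expectation given $g_1,\dots,g_t$.

\begin{lemma}[Bayes rule]\label{lem:bayes}
Let $t\le t'$, and let $f$ be a polynomial in $v,g_{t+1},\dots,g_{t'}$, of degree at most $4k$ in $v$, whose coefficients are known at time $t$. For a unit vector $v$, let $\bar f(v)$ be the mean of $f$ when the $g$'s are independent measurements of $v$. Then $\EE_t\pE_{t'}[f]=\pE_t[\bar f]$. In particular $\pE_t[f]$ is a martingale for each fixed polynomial $f(v)$.
\end{lemma}
\begin{proof}
Both sides equal the Gaussian integral of $\pE_t[f\lambda_{g_{t+1}}\cdots\lambda_{g_{t'}}]$. The denominators in the update are nonzero polynomials in $g$, so they vanish only on null sets.
\end{proof}

\begin{lemma}\label{lem:pin}
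\begin{enumerate}
\item[(a)] For every $t_1$, we have $\sum_{t_1\le t<\bar t}\EE_{t_1}\norm{\Sigma_t}_F^2\le2$.
\item[(b)] If $t\ge s\ge1$, then $\EE\,\pE_t\ip{x,v-\bar v_t}^{2k}\le C_k(\norm x^2/s)^k$ for every fixed $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:bayes}, $g_{t+1}$ has conditional mean $\bar v_t$ and covariance $I+\Sigma_t\preceq2I$, and
\[
\EE_t\ip{\bar v_{t+1}-\bar v_t,\ \Sigma_t(g_{t+1}-\bar v_t)}=\pE_t\ip{v-\bar v_t,\Sigma_t(v-\bar v_t)}=\norm{\Sigma_t}_F^2 .
\]
Cauchy--Schwarz gives $\EE_t\norm{\bar v_{t+1}-\bar v_t}^2\ge\norm{\Sigma_t}_F^2/2$. These martingale increments are orthogonal, and $\norm{\bar v_t}\le1$.

(b) Let $\norm x=1$, and let $\bar g$ be the average of $g_1,\dots,g_s$. Expand $\ip{x,\bar g-v}^{2k}$ into $s^{2k}$ terms and apply Lemma~\ref{lem:bayes}. A term in which some $g_l$ occurs exactly once has mean zero, which leaves $O_k(s^k)$ terms. By rotation invariance, the mean of each is $s^{-2k}$ times one of $O_k(1)$ fixed polynomials in $\ip{x,v}$. Hence $\EE\,\pE_t\ip{x,v-\bar g}^{2k}=O_k(s^{-k})$. By Fact~\ref{fact:uni}, centering at $\bar v_t$ instead of $\bar g$ costs a factor of at most $2^{2k}$.
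\end{proof}

Fix $s$, and call $b=2ks$ consecutive measurements a \emph{block}. For a polynomial map $f$ from $\R^n$ to a Euclidean space, put
\[
\cN_j(f)=\sum_{i\ge j}s^{-i}\norm{\nabla^if(v)}_F^2 .
\]
This is a sum of squares in $v$. The next lemma says that one block predicts $f$ up to error $\cN_1(f)$, and predicts it modulo a linear function up to error $\cN_2(f)$.

\begin{lemma}[Approximate Stein identity]\label{lem:stein}
Let $F:\R^n\to\R$ and $U:\R^n\to\R^n$ be polynomial maps of degree at most $k$ that are known at time $t$. Put $t'=t+b$.
\begin{enumerate}
\item[(a)] $\EE_t\pVar_{t'}[F]\le\pE_t\,\cN_1(F)$.
\item[(b)] The quantity $\Gamma=\pE_{t'}\big[\ip{U(v),v-\bar v_{t'}}-\ip{\nabla U(v),\Sigma_{t'}}\big]$ satisfies
\[
\EE_t|\Gamma|\le\sqrt{\pE_t\,\cN_2(U)}\,\Big(2+\sqrt{s\,\EE_t\norm{\Sigma_{t'}}_F^2}\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Split the block into $2k$ groups of size $s$, with averages $u_1,\dots,u_{2k}$, and put $\xi_l=u_l-v$. For a unit vector $v$, the $\xi_l$ are independent with mean zero and covariance $I/s$. For a map $f$ of degree at most $k$, let $\hat f$ be the symmetric multi-affine function of $k$ vectors with $\hat f(v,\dots,v)=f(v)$. Then
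\begin{equation}\label{eq:polar}
\hat f(u_1,\dots,u_k)=\sum_{J\subseteq[k]}\frac{(k-|J|)!}{k!}\,\nabla^{|J|}f(v)\big[(\xi_l)_{l\in J}\big].
\end{equation}
The summands are orthogonal. Those with $|J|=i$ have total mean square $c_is^{-i}\norm{\nabla^if(v)}_F^2$, where $c_i=\binom ki((k-i)!/k!)^2\le1$. These are polynomial identities on the sphere, so Lemma~\ref{lem:bayes} transfers them to $\pE_t$.

(a) The number $\hat F=\hat F(u_1,\dots,u_k)$ is known at time $t'$. Therefore $\EE_t\pVar_{t'}[F]\le\EE_t\pE_{t'}(F-\hat F)^2\le\pE_t\cN_1(F)$.

(b) Put $\hat U=\hat U(u_1,\dots,u_k)$ and $H=\widehat{\nabla U}(u_{k+1},\dots,u_{2k})$. Let $\bar u$ be the average of $u_1,\dots,u_k$ and let $\bar\xi=\bar u-v$. By \eqref{eq:polar}, $\hat U=U+\nabla U\,\bar\xi+e$, where
\[
\EE_t\pE_{t'}\norm e^2\le\pE_t\cN_2(U),\qquad \EE_t\pE_{t'}\norm{H-\nabla U}_F^2\le\pE_t\cN_1(\nabla U)=s\,\pE_t\cN_2(U).
\]
Rearranging,
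\[
U(v)=(\hat U-H\bar u)+Hv+e',\qquad e'=(H-\nabla U)\bar\xi-e .
\]
Given $v$, the matrix $H-\nabla U$ has mean zero and is independent of $(\bar\xi,e)$, and $\bar\xi$ has covariance $I/(ks)$. Hence $\EE_t\pE_{t'}\norm{e'}^2\le2\pE_t\cN_2(U)$. Both $\hat U-H\bar u$ and $H$ are known at time $t'$, so
\[
\Gamma=\pE_{t'}\big[\ip{e',v-\bar v_{t'}}+\ip{H-\nabla U,\Sigma_{t'}}\big].
\]
Apply Cauchy--Schwarz to each term, using $\tr\Sigma_{t'}\le1$ for the first.
\end{proof}

\section{Gaussian Rounding}\label{sec:round}

We now prove Theorem~\ref{thm:round}. In this section constants depend only on $p,\eps,\eta$. The notation $o(1)$ refers to $n\to\infty$ and is uniform in everything else. Put
\[
L=n^{\vartheta},\quad s=\lceil n/L\rceil,\quad b=2ks,\quad T=\lceil\log^2n\rceil,\quad W=Tb,\quad t_*=s+2TW,\quad \bar t=t_*+3W .
\]
For large $n$ we have $2\bar t+4k\le n^{1-\vartheta/2}\le D$, as required.

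\begin{algo}[Round]
Choose an integer $t$ uniformly from $[t_*+W,t_*+2W)$. Make $t$ measurements, and output $\hat v\sim N(\bar v_t,\Sigma_t)$.
\end{algo}

Let $x$ be a uniformly random member of the family $(x_i)_{i\in S}$. Write $a=\ip{x,v}$, and let $\mu_t$ and $\tau_t$ be the mean and variance of $a$ under $\pE_t$. Put $R=8/\eps$. Let $\chi_t$ indicate that $\norm x^2\le Rn$ and $\tau_0,\dots,\tau_t\le R$. We have $\E_x\norm x^2\le n$ and $\E_x\tau_0\le\tr\Sigma_0\le1$, and $\tau_t$ is a nonnegative supermartingale. By Markov's inequality and the maximal inequality,
\begin{equation}\label{eq:dead}
\EE\,\E_x(1-\chi_t)\le2/R=\eps/4 .
\end{equation}
Define the Stein errors and two summary quantities:
\begin{gather*}
e_{t,j}=\pE_t\big[(a-\mu_t)^{j+1}-j\tau_t(a-\mu_t)^{j-1}\big],\\
\Delta_t=\sum_{j=2}^{k-1}\EE\,\E_x\,\chi_t|e_{t,j}|,\qquad \Phi_t=\EE\,\E_x\,\chi_t\,\pE_t(a-\mu_t)^k .
\end{gather*}
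Gaussian moments satisfy the same recursion with zero error. So, by induction on $j$, whenever $\chi_t=1$ and $j\le k$,
\begin{equation}\label{eq:moments}
\Big|\pE_t(a-\mu_t)^j-\tau_t^{j/2}\,\E_{G\sim\gamma}G^j\Big|\le C\sum_{i=2}^{k-1}|e_{t,i}| .
\end{equation}
In particular $\Phi_t\le C(1+\Delta_t)$. We will bound $\Delta_t$ by a small multiple of an earlier value of $1+\Phi$, and then bootstrap.

\subsection{One Epoch}

Fix $t_0\in[s,t_*]$, and put
\[
z=a-\mu_{t_0},\qquad P_x=\chi_{t_0}(1+z^k),\qquad F=\E_xP_x,\qquad \Psi=1+\Phi_{t_0}.
\]
Here $F$ is a polynomial in $v$ that is known at time $t_0$, and $\EE\,\pE_tF\le\Psi$ for $t\ge t_0$. The next lemma is the only place where we use $p>2$.

\begin{lemma}\label{lem:kernel}
Let $t\ge t_0$ and $2\le j<k$. Let $U=\E_x[\varsigma_x(a-\mu_t)^jx]$, where the numbers $\varsigma_x$ are known at time $t$ and $|\varsigma_x|\le\chi_{t_0}$. Then
\[
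\pE_t\,\cN_1(F)+\pE_t\,\cN_2(U)\le o(1)\,\pE_tF^2+Z
\]
for a random variable $Z\ge0$ with $\EE Z=o(1)$.
\end{lemma}
\begin{proof}
Up to a constant factor, each derivative has the form $\E_x[f_x\,x^{\otimes l}]$. For $\nabla^iF$ we have $l=i\ge1$ and $f_x=\chi_{t_0}z^{k-i}$. For $\nabla^iU$ we have $l=i+1\ge3$ and $f_x=\varsigma_x(a-\mu_t)^{j-i}$. In both cases $i\le k$, and the quantity to bound is
\begin{equation}\label{eq:pairs}
s^{-i}\,\pE_t\norm{\E_xf_x\,x^{\otimes l}}_F^2=s^{-i}\,\E_{x,x'}\big[\ip{x,x'}^l\,\pE_t[f_xf_{x'}]\big].
\end{equation}
Only pairs with $\norm x^2,\norm{x'}^2\le Rn$ contribute. We split them by the size of $K=|\ip{x,x'}|$.

\emph{Pairs with $K\le n^{0.6}$.} Note that $a-\mu_t=z-\pE_tz$ and $(\pE_tz)^k\le\pE_tz^k$. So $Q_x=C(P_x+\pE_tP_x)$ satisfies $Q_x\ge|f_x|$ for all real values of $a$. By Fact~\ref{fact:uni}, $Q_x\pm f_x$ are sums of squares. The identity
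\[
2(Q_xQ_{x'}-f_xf_{x'})=(Q_x-f_x)(Q_{x'}+f_{x'})+(Q_x+f_x)(Q_{x'}-f_{x'}),
\]
together with the same identity for $-f_x$, gives $|\pE_t[f_xf_{x'}]|\le\pE_t[Q_xQ_{x'}]$. Therefore these pairs contribute at most
\[
s^{-i}n^{0.6l}\,\pE_t(\E_xQ_x)^2\le C\,s^{-i}n^{0.6l}\,\pE_tF^2 .
\]
Since $s\ge n^{0.95}$, we have $s^{-i}n^{0.6l}\le n^{-0.1}$ in both cases.

\emph{Pairs with $K>n^{0.6}$.} Let $Z$ be the total absolute contribution of these pairs. Lemma~\ref{lem:pin}(b) gives $\EE\,\pE_tf_x^2\le CL^k$ for each $x$, and so $\EE|\pE_t[f_xf_{x'}]|\le CL^k$. The expected contribution to \eqref{eq:pairs} is thus at most
\[
CL^{2k}\,n^{-i}\kappa_l,\qquad\text{where}\quad\kappa_l=\E_{x,x'}\big[K^l;\ K>n^{0.6},\ \norm x^2,\norm{x'}^2\le Rn\big].
\]
On these pairs $K\le Rn$. The moment hypothesis gives $\E[K^p;\norm{x'}^2\le Rn]\le(Rn)^{p/2}$. By Markov's inequality, $\kappa_l\le Cn^{l-p/10}$ for every $l$, which is what we need for $F$. For $U$ we use $\kappa_l\le(Rn)^{l-3}\kappa_3$ and
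\[
\kappa_3\le\begin{cases}Cn^{3-p}\,n^{p/2}&\text{if }p\le3,\\ Cn^{-0.6(p-3)}\,n^{p/2}&\text{if }p\ge3.\end{cases}
\]
Both bounds are at most $Cn^{2-(p-2)/10}$. In all cases, then, $n^{-i}\kappa_l\le Cn^{-(p-2)/10}$. Finally, $L^{2k}\le n^{(p-2)/20}$ by the choice of $\vartheta$.
\end{proof}

\begin{lemma}\label{lem:burn}
At time $t_1=t_0+W$ we have $\EE\sqrt{\pE_{t_1}F^2}\le5\Psi$.
\end{lemma}
\begin{proof}
Put $q_t=\EE\sqrt{\pE_tF^2}$. We have $\sqrt{\pE_{t+b}F^2}\le\pE_{t+b}F+\sqrt{\pVar_{t+b}[F]}$. Lemmas~\ref{lem:stein}(a) and~\ref{lem:kernel} therefore give $q_{t+b}\le\Psi+q_t/2+1$ for large $n$. Also $q_{t_0}^2\le\EE\,\E_x\pE_{t_0}P_x^2\le CL^k$ by Lemma~\ref{lem:pin}(b). Iterate over $T$ blocks, and note that $2^{-T}L^k=o(1)$.
\end{proof}

\begin{lemma}\label{lem:epoch}
The average of $\Delta_t$ over $t\in[t_0+W,t_0+2W)$ is $o(1)\,\Psi$.
\end{lemma}
\begin{proof}
Let $t$ be uniform in this window, and include it in the expectations $\EE$ and $\EE_{t_1}$. Put $t'=t+b$. Fix $2\le j<k$, and define $U$ as in Lemma~\ref{lem:kernel} with $\varsigma_x=\chi_t\sign(e_{t,j})$. The quantity in Lemma~\ref{lem:stein}(b) is
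\[
\Gamma=\E_x\,\varsigma_x\,\pE_{t'}\big[(a-\mu_t)^j(a-\mu_{t'})-j\tau_{t'}(a-\mu_t)^{j-1}\big].
\]
By Lemma~\ref{lem:pin}(a), $s\,\EE_{t_1}\norm{\Sigma_{t'}}_F^2\le2s/W\le1$. So Lemma~\ref{lem:stein}(b) and Cauchy--Schwarz give $\EE_{t_1}|\Gamma|\le3\big(\EE_{t_1}\pE_t\cN_2(U)\big)^{1/2}$. Since $\EE_{t_1}\pE_tF^2=\pE_{t_1}F^2$, Lemmas~\ref{lem:kernel} and~\ref{lem:burn} yield $\EE|\Gamma|=o(1)\Psi$.

Next, by the martingale property,
\begin{equation}\label{eq:drift}
\EE\,\E_x\chi_t|e_{t,j}|=\EE\Gamma+\EE\,\E_x\,\varsigma_x\,\pE_{t'}\big[(\mu_{t'}-\mu_t)(a-\mu_t)^j+j(\tau_{t'}-\tau_t)(a-\mu_t)^{j-1}\big].
\end{equation}
Only one linear form occurs here for each $x$. Given $x$ and all $\bar t$ measurements, let $a$ be a real random variable with the first $2k$ moments prescribed by $\pE_{\bar t}$ (Fact~\ref{fact:uni}). On these moments every $\pE_t$ is then an ordinary conditional expectation. Let $\norm\cdot_q$ be the $L^q$ norm over $x$, $t$, $a$ and the measurements, with weight $\chi_{t_0}$. Then $\norm z_k\le\Psi^{1/k}$ and $\norm{a-\mu_t}_k\le2\Psi^{1/k}$.

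From time $t_0$ onward, $M_t=\pE_tz$ and $M_t'=\pE_tz^2$ are martingales, with $\mu_t=\mu_{t_0}+M_t$ and $\tau_t=M'_t-M_t^2$. The window splits into progressions of step $b$ and length $T$. Fact~\ref{fact:mart}, applied to each of them, gives
\[
\norm{M_{t'}-M_t}_k\le2(\Psi/T)^{1/k},\qquad\norm{M'_{t'}-M'_t}_{k/2}\le2(\Psi/T)^{2/k}.
\]
Hence $\norm{\mu_{t'}-\mu_t}_k=o(1)\Psi^{1/k}$ and $\norm{\tau_{t'}-\tau_t}_{k/2}=o(1)\Psi^{2/k}$. As $j+1\le k$ and $\Psi\ge1$, H\"older's inequality bounds the last term of \eqref{eq:drift} by $o(1)\Psi$. Now sum over $j$.
\end{proof}

\subsection{From Moments to Intervals}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
\emph{The moments become Gaussian.} If $t''\ge t$, then $\Phi_{t''}\le2^k\Phi_t$. Indeed $\chi_{t''}\le\chi_t$, and a $k$-th central moment is at most $2^k$ times the $k$-th moment about any other point. By Lemma~\ref{lem:epoch}, some $t$ in the window has $\Phi_t\le C+o(1)(1+\Phi_{t_0})$. So for large $n$,
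\[
\Phi_{t_0+2W}\le C+\tfrac12\Phi_{t_0}.
\]
Lemma~\ref{lem:pin}(b) gives $\Phi_s\le CL^{k/2}$. After $T$ epochs, therefore, $\Phi_{t_*}\le C$. Applying Lemma~\ref{lem:epoch} once more, with $t_0=t_*$, we find that $\Delta_t$ has mean $o(1)$ at the time $t$ chosen by the algorithm.

\emph{The witnesses survive.} Let $\Lambda$ and $I$ be the witness and interval attached to $x$. Put $\Pi=\lambda_{g_1}\cdots\lambda_{g_t}$ and $\Lambda^{(t)}[f]=\Lambda[\Pi f]/\pE[\Pi]$. Since $\Pi$ is a square, $\Lambda^{(t)}$ is a witness under $\pE_t$. Since $\Pi$ integrates to $1$ on the sphere, $\EE\Lambda^{(t)}[1]=\Lambda[1]$. By Fact~\ref{fact:uni}, every univariate $P\ge\one_I$ of degree at most $k$ satisfies
\begin{equation}\label{eq:major}
\Lambda^{(t)}[1]\le\Lambda^{(t)}[P(a)]\le\pE_t[P(a)].
\end{equation}
Let $\pi$ be the probability that a sample from $N(\mu_t,\tau_t)$ lies within $\eta$ of $I$. We claim that if $\chi_t=1$, then
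\begin{equation}\label{eq:claim}
\Lambda^{(t)}[1]\le\pi+\eps/2+C\sum_j|e_{t,j}| .
\end{equation}

Suppose first that $\tau_t\le\eps\eta^2/8$. If $\dist(\mu_t,I)\ge\eta/2$, take $P=4(a-\mu_t)^2/\eta^2$ in \eqref{eq:major}. Otherwise $\pi\ge1-\eps/2$ by Chebyshev's inequality.

Now suppose that $\tau_t>\eps\eta^2/8$. Cut $\R$ into $\lceil8/\eps\rceil$ intervals of equal Gaussian measure. Enlarge $(I-\mu_t)/\sqrt{\tau_t}$ to a union $J$ of consecutive cells, adding measure at most $\eps/4$. Fact~\ref{fact:cms} gives $P_J\ge\one_J$ with $\E_\gamma P_J\le\gamma(J)+\eps/4\le\pi+\eps/2$. There are boundedly many choices of $J$, so the coefficients of $P_J$ are bounded. Take $P=P_J((a-\mu_t)/\sqrt{\tau_t})$ in \eqref{eq:major} and apply \eqref{eq:moments}. This proves \eqref{eq:claim}.

Finally, average \eqref{eq:claim} and use \eqref{eq:dead}. By convexity of the positive part, the quantity in the theorem is at most $\eps/2+\eps/4+o(1)\le\eps$.
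\end{proof}

\section{Trading Samples for Time}\label{sec:gauss}

We now prove Theorem~\ref{thm:gauss}. Put $\alpha=(\beta(m+1)-1)/3$, which is positive. We choose $\eps>0$ and then $\kappa>0$, both small in terms of $\beta$. Constants $C'$ depend on $\beta$ but not on $\eps$ or $\kappa$.

We may assume that $|S|\ge d/\kappa$. By the VC inequality and standard Gaussian estimates, with probability $0.995$:
\begin{enumerate}
\item[(G1)] the inliers give every slab its Gaussian measure up to $O(\sqrt\kappa)$;
\item[(G2)] $\E_{i\in S}\ip{X_i,u}^2\le4$ for every unit $u$;
\item[(G3)] if $d\ge2/\kappa$, then $d/2\le\norm{X_i}^2\le2d$ for all but an $O(\kappa)$-fraction of $S$.
\end{enumerate}
Until Section~\ref{sec:gausscontract} we assume $d\ge2/\kappa$. Lowering $s$ to $\lfloor\kappa d\rfloor$ if necessary changes only the constants, so we may also assume
\begin{equation}\label{eq:sample}
s\le\kappa d,\qquad |S|\ge\kappa^{-1}s\,(d/s)^m\log(2d/s).
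\end{equation}

\subsection{Uniform Convergence for Spread Pseudoexpectations}

Call a pseudoexpectation of degree $2s+4m$ in $u\in\R^d$ \emph{spread} if $\pE[uu^\top]\preceq\kappa I$. For $0<\norm x^2\le2d$ define the damping factor
\[
\psi_x(u)=\Big(1-\frac{\ip{x,u}^2}{2\norm x^2}\Big)^{s},
\]
and put $\psi_x=0$ otherwise. Both $\psi_x$ and $1-\psi_x$ agree on the sphere with sums of squares. The damping suppresses values of $\ip{x,u}^2$ above $d/s$, and this is the source of the trade-off.

\begin{lemma}\label{lem:uniform}
With probability $0.995$, every spread $\pE$ and every $0\le j\le2m$ satisfy
\[
\E_{i\in S}\Big|\pE\big[h_j(\ip{X_i,u})\,\psi_{X_i}(u)\big]-\one_{j=0}\Big|\le C'\sqrt\kappa .
\]
\end{lemma}
\begin{proof}
\emph{The population.} Let $x\sim N(0,I_d)$, and abbreviate $h_j=h_j(\ip{x,u})$. For any polynomial $f$ of low degree, Cauchy--Schwarz gives $\norm{\pE[fu]}^2\le\kappa\,\pE f^2$. So for $j\ge1$, by the orthogonality of Hermite tensors,
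\[
\E_x(\pE h_j)^2=\norm{\pE u^{\otimes j}}_F^2\le\kappa\,\pE\norm{u^{\otimes(j-1)}}_F^2=\kappa .
\]
For all $j$ we have $|\pE[h_j(1-\psi_x)]|^2\le\pE[h_j^2]\,\pE[1-\psi_x]$. Here $\E_x\pE h_j^2=1$ and $\E_x\pE[1-\psi_x]\le s/(2d)+2/d\le2\kappa$. Thus the population version of the lemma holds with bound $3\sqrt\kappa$.

\emph{The sample.} Apply symmetrization and the contraction principle \cite{LT}, which removes the absolute value, and expand $h_j$ in monomials. By Markov's inequality it then suffices to show, for independent signs $\epsilon_i$ and all $j\le2m$, that
\begin{equation}\label{eq:rad}
\E\sup_{\pE}\Big|\E_{i\in S}\,\epsilon_i\,\pE\big[\ip{X_i,u}^j\psi_{X_i}\big]\Big|\le C'\sqrt\kappa .
\end{equation}

Let $\mathcal H$ be the space of symmetric tensors of order $s+m$ over $\R^{1+d}$, and let $e_0$ be the extra basis vector. Put $Z=\big((e_0+u)/\sqrt2\big)^{\otimes(s+m)}$ and $\varrho=\pE[ZZ^\top]$. This is a positive semidefinite matrix on $\mathcal H$ with trace $1$. Let $P$ be the projection onto the line through $x$. For $0\le l\le m$ define on $\mathcal H$ the linear map
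\[
V_l=2^{m/2}\,(x^\top)^{\otimes l}\otimes(e_0^\top)^{\otimes(m-l)}\otimes(I-P)^{\otimes s},
\]
with $V_l=0$ when $\psi_x=0$. On the sphere, $\ip{V_lZ,V_{l'}Z}=\ip{x,u}^{l+l'}\psi_x(u)$.

Since $e_0e_0^\top\preceq I-P$, we have $V_l^\top V_l\preceq2^m\norm x^{2l}\,P^{\otimes l}\otimes(I-P)^{\otimes(s+m-l)}$. The $\binom{s+m}l$ rearrangements of this last projection are mutually orthogonal, and they take equal values on a symmetric tensor. Therefore
\[
\norm{V_l}^2\le2^m(2d)^l\Big/\binom{s+m}{l}\le R:=C'(d/s)^m .
\]

Put $G=I+\sum_l\E_xV_l^\top V_l$. Every pseudoexpectation satisfies $\tr(\varrho G)\le1+\sum_l\E_x\pE\ip{x,u}^{2l}\le C'$. Write $j=l+l'$ with $l,l'\le m$, and put $Y=G^{-1/2}V_l^\top V_{l'}G^{-1/2}$. Then $\norm Y\le R$ and
\[
\E_xYY^\top\preceq R\,G^{-1/2}(\E_xV_l^\top V_l)G^{-1/2}\preceq RI,
\]
and likewise $\E_xY^\top Y\preceq RI$. The supremum in \eqref{eq:rad} is at most $C'\norm{\E_{i\in S}\epsilon_iY(X_i)}$. Also $\log\dim\mathcal H\le C's\log(2d/s)$. So Fact~\ref{fact:bern} and \eqref{eq:sample} give \eqref{eq:rad}.
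\end{proof}

\subsection{Finding a Direction}

From now on we assume (G1)--(G3) and the conclusion of Lemma~\ref{lem:uniform}. Put
\[
K(y,t)=\sum_{j=0}^mh_j(y)h_j(t),\qquad q_y(t)=K(y,t)^2/K(y,y).
\]
For each $y$, $q_y$ is the square of a polynomial of degree at most $m$ and unit norm in $L^2(\gamma)$. So it has Gaussian mean $1$, and its Hermite coefficients are at most $C'$. On the diagonal, however, $q_t(t)=K(t,t)$ has Gaussian mean $m+1>1/\beta$.

Given any real numbers $\tilde y_i$, define the scores $F_i(u)=q_{\tilde y_i}(\ip{X_i,u})\,\psi_{X_i}(u)$. These are nonnegative on the sphere. By Lemma~\ref{lem:uniform},
\begin{equation}\label{eq:sound}
\E_{i\in S}|\pE F_i-1|\le C'\sqrt\kappa\qquad\text{for every spread }\pE .
\end{equation}
Say that a unit vector $u^*$ \emph{explains} $\tilde y$ if $\E_{i\in S}(\tilde y_i-\ip{X_i,u^*})^2\le\eps^2$.

\begin{lemma}\label{lem:complete}
Suppose that $u^*$ explains $\tilde y$, and that $\omega\in[0,1]^N$ has $\E_{i\in S}(1-\omega_i)\le\eps$. Then $\frac1N\sum_i\omega_iF_i(u^*)\ge1+2\alpha$.
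\end{lemma}
\begin{proof}
Choose $A=A(\beta)$ so that $f(t)=K(t,t)\one_{|t|\le A}$ has $\beta\,\E_\gamma f\ge1+\frac52\alpha$. Put $a_i=\ip{X_i,u^*}$. Since $f$ has bounded variation, (G1) gives $\E_{i\in S}f(a_i)\ge\E_\gamma f-C'\sqrt\kappa$.

All but an $(\eps+O(\kappa))$-fraction of $S$ satisfy both $|\tilde y_i-a_i|\le\sqrt\eps$ and the bounds in (G3). For such $i$ with $|a_i|\le A$, we have $\psi_{X_i}(u^*)\ge1-\kappa A^2$ and $q_{\tilde y_i}(a_i)\ge f(a_i)-C'\sqrt\eps$. As $f$ is bounded and all scores are nonnegative,
\[
\tfrac1N\textstyle\sum_i\omega_iF_i(u^*)\ge\beta\,\E_{i\in S}\,\omega_iF_i(u^*)\ge\beta\,\E_\gamma f-C'(\sqrt\eps+\sqrt\kappa)\ge1+2\alpha.\qedhere
\]
\end{proof}

\begin{algo}[Filter]
Start from $\omega_i=1$. While some spread $\pE$ has $\frac1N\sum_i\omega_i\pE F_i>1+\alpha$, put $\tau_i=(\pE F_i-1)_+$ and multiply each nonzero $\omega_i$ by $1-\tau_i/\max_{l:\omega_l>0}\tau_l$.
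\end{algo}

\begin{lemma}\label{lem:direction}
Put $\nu=\sqrt{\alpha\kappa/8}$. Given $\tilde y$, one can compute $O_\beta(1)$ unit vectors in time $(2d/s)^{O(s+m)}\poly(N)$ such that, if $u^*$ explains $\tilde y$, then one of them has $\ip{e,u^*}\ge\nu$.
\end{lemma}
\begin{proof}
Each step of the filter solves one SDP and sets a weight to zero, so there are at most $N$ steps. In each step $\sum_i\omega_i\tau_i\ge\alpha N$, while $\sum_{i\in S}\omega_i\tau_i\le C'\sqrt\kappa\,|S|$ by \eqref{eq:sound}. The total weight removed is at most $N$. So at the end $\E_{i\in S}(1-\omega_i)\le C'\sqrt\kappa/\alpha\le\eps$.

Let $F=\frac1N\sum_i\omega_iF_i$ for the final weights. Then $\pE F\le1+\alpha$ for all spread $\pE$. The uniform distribution on the sphere satisfies $\pE[uu^\top]\preceq\kappa I$ strictly. By Lagrangian duality we can therefore compute $Q\succeq0$ with
\[
\pE[F-u^\top Qu]+\kappa\tr Q\le1+\alpha\qquad\text{for every pseudoexpectation }\pE .
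\]
The uniform distribution gives $(\kappa-1/d)\tr Q\le1+\alpha$, so $\tr Q\le4/\kappa$. Evaluation at $u^*$, with Lemma~\ref{lem:complete}, gives $u^{*\top}Qu^*\ge\alpha$.

From an orthonormal eigenbasis of $Q$, output $\pm e$ for each vector $e$ with eigenvalue at least $\alpha/2$. There are at most $8/(\alpha\kappa)$ such $e$. They contribute at least $\alpha/2$ to $u^{*\top}Qu^*$, so one of them has $\ip{e,u^*}^2\ge\alpha\kappa/8$.
\end{proof}

\subsection{Contraction and Pruning}\label{sec:gausscontract}

If $d<2/\kappa$, Lemma~\ref{lem:direction} holds trivially, with the signed standard basis vectors. We now allow all $d$. Say that a list has \emph{radius} $\rho$ if some member is within $\rho$ of $\ell^*$.

\begin{lemma}\label{lem:contract}
From a list of radius $\rho\ge4\sigma/\eps$ one can compute a list of radius $\rho\sqrt{1-\nu^2/4}$ that is longer by a factor $O_\beta(1)$.
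\end{lemma}
\begin{proof}
Keep every member $c$. For each $r=\rho(1+\eps/8)^{-j}$ in $[\rho/2,\rho]$, apply Lemma~\ref{lem:direction} to $\tilde y_i=(y_i-\ip{c,X_i})/r$, and add the points $c+\nu\rho e/2$.

Suppose that $\rho'=\norm{\ell^*-c}\le\rho$. If $\rho'\le\rho/2$, then $c$ itself suffices. Otherwise some $r$ lies in $[\rho',(1+\eps/8)\rho']$. Put $u^*=(\ell^*-c)/\rho'$. By (G2) and \eqref{eq:promise}, the root mean square of $\tilde y_i-\ip{X_i,u^*}$ over $S$ is at most $\eps/4+2\sigma/\rho\le\eps$. So some $e$ has $\ip{e,u^*}\ge\nu$, and
\[
\norm{\ell^*-c-\nu\rho e/2}^2\le\rho'^2-\nu^2\rho\rho'+\nu^2\rho^2/4\le(1-\nu^2/4)\rho^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:prune}
From a list of radius $\rho\ge\sigma$ one can select at most $2/\beta$ members that form a list of radius $121\rho/\beta$.
\end{lemma}
\begin{proof}
Say that $c$ \emph{covers} $i$ if $|y_i-\ip{c,X_i}|\le6\rho$. While some member covers at least $\beta N/2$ examples not covered by earlier selections, select it. This happens at most $2/\beta$ times.

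Let $c$ be a member within $\rho$ of $\ell^*$. By (G2), its residuals on $S$ have root mean square at most $3\rho$, so it covers at least $3|S|/4$ inliers. At the end, at least $|S|/4$ of these are covered by selected members. Hence some selected $c'$ has $|\ip{X_i,c-c'}|\le12\rho$ on at least a $\beta/8$-fraction of $S$. By (G1), less than a $\beta/8$-fraction of $S$ has $|\ip{X_i,u}|\le\beta/10$, for every unit $u$. Thus $\norm{c-c'}\le120\rho/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Start from the list $\{0\}$. While the radius $\rho$ is at least $1000\sigma/(\beta\eps)$, apply Lemma~\ref{lem:contract} $O_\beta(1)$ times to reach radius $\beta\rho/242$, and then apply Lemma~\ref{lem:prune}. Each such phase halves the radius and leaves at most $2/\beta$ vectors. There are $O(\log(2+\rho/\sigma))$ phases. The events that we assumed concern only the inlier covariates, and hold together with probability $0.99$.
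\end{proof}

\section{Low-Degree Lower Bounds}\label{sec:lower}

\begin{definition}\label{def:hard}
A task is \emph{$D$-hard} if there are distributions $\mathbb P,\mathbb Q$ on data sets with two properties. First, an algorithm for the task yields, with polynomial overhead, a test between $\mathbb P$ and $\mathbb Q$ with error at most $0.1$. Second, $\E_{\mathbb P}f\le1.01\,(\E_{\mathbb Q}f^2)^{1/2}$ for every polynomial $f$ of degree at most $D$ in the covariates, whose coefficients may be arbitrary functions of the labels.
\end{definition}

We hide the inliers along a single direction, following \cite{DKS,DKPPS}. In this section $m\ge2$ is a parameter, and constants may depend on everything except the dimension, $N$ and $D$.

Let $\mu$ be a law of pairs $(t,y)$ such that $y$ is subgaussian and atomless and $|t|\le C(1+|y|)$. Let $\mu_y$ be the law of $t$ given $y$. Suppose that $\kappa(y)\ge1$ has polynomial growth, and that
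\begin{equation}\label{eq:christoffel}
\E_{\mu_y}q^2\le\kappa(y)\,\E_\gamma q^2\quad\text{whenever }\deg q<m,\qquad\text{and}\qquad\beta\,\E_\mu\kappa(y)<1 .
\end{equation}

\begin{lemma}\label{lem:match}
There are $\beta'>\beta$ and a law $\nu\ge\beta'\mu$ under which $y$ is atomless, $t$ is subgaussian, and $\E[h_j(t)\mid y]=0$ for $1\le j<2m$.
\end{lemma}
\begin{proof}
Choose $\beta'>\beta$ with $\zeta=\beta'\E_\mu\kappa<1$. Under $\nu$, give $y$ the density $\kappa(y)/\E_\mu\kappa$ with respect to its law under $\mu$. It remains subgaussian and atomless. Consider the signed measure $\mathcal L_y=\gamma-(\zeta/\kappa(y))\mu_y$, and the $m\times m$ matrices
\[
G=\big(\mathcal L_y[h_ih_j]\big)_{i,j<m},\qquad G'=\big(\mathcal L_y[t\,h_ih_j]\big)_{i,j<m}.
\]
By \eqref{eq:christoffel}, $G\succeq(1-\zeta)I$ and $\norm{G'}\le C(1+|y|)$. Gauss quadrature gives a positive measure that agrees with $\mathcal L_y$ up to degree $2m-1$. Its nodes are the eigenvalues of $G^{-1}G'$, so they are $O(1+|y|)$. Let the law of $t$ given $y$ be this measure plus $(\zeta/\kappa(y))\mu_y$. The second part, integrated over $y$, is $\beta'\mu$.
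\end{proof}

Define $\mathbb P$ as follows. Choose a uniform unit vector $u\in\R^n$. For each of $N$ examples, draw $(t,y)\sim\nu$, let $g$ be $tu$ plus a standard Gaussian in $u^\perp$, and label it with $y$ plus independent $N(0,\sigma^2/4)$ noise. Under $\mathbb Q$, the labels have the same law and $g\sim N(0,I_n)$ is independent of them. The following calculation is standard; compare \cite{KWB,DPLB}.

\begin{lemma}\label{lem:lowdeg}
If $N\ge n$ and $ND^{m-1}\le c\,n^m$ for a small enough constant $c$, then the second property in Definition~\ref{def:hard} holds for polynomials of degree $D$ in the vectors $g$.
\end{lemma}
\begin{proof}
Put $\lambda_j=\E\big(\E[h_j(t)\mid\text{label}]\big)^2$. Then $\lambda_j=0$ for $1\le j<2m$. Since $h_j(t)=\E_{G\sim\gamma}(t+\mathrm iG)^j/\sqrt{j!}$ and $t$ is subgaussian, $\lambda_j\le\E h_j(t)^2\le C^j$. Expanding in Hermite polynomials, the square of the best ratio in Definition~\ref{def:hard} equals
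\[
\E_{u,u'}\Big[\Big(1+\sum_{j\ge2m}\lambda_j\ip{u,u'}^j\Big)^N\Big]_{\le D},
\]
where only the powers of $\ip{u,u'}$ up to $D$ are kept. We have $\E|\ip{u,u'}|^i\le(i/n)^{i/2}$. So the terms with $l\ge1$ nontrivial factors and total degree $i\in[2ml,D]$ contribute at most $(eN/l)^l(4C^2i/n)^{i/2}$. As $D\le c^{1/(m-1)}n$, this bound at least halves when $i$ increases by one. The total is therefore at most
\[
1+2\sum_{l=1}^{D}\big(C''Nl^{m-1}/n^m\big)^l\le1.01.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each case below, the covariate $X\in\R^d$ is a function of $g$, and $y=\ip{\ell^*,X}$ on the examples drawn from $\mu$. With high probability at least $\beta N$ examples are of this kind. We take them as the inliers, and verify the hypotheses of the task below. A successful algorithm then returns a vector that fits $\beta N/2$ examples to within $C\sigma$. Under $\mathbb Q$ the labels are independent of the covariates and $y$ is atomless. So for small $\sigma$ and $N\ge Cd$, the VC inequality shows that no such vector exists. This is the required test.

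\emph{Part (a).} Take $X=g$, $t=y\sim\gamma$, $m=\lfloor1/\beta\rfloor$ and $\kappa(y)=\sum_{j<m}h_j(y)^2$. The first condition in \eqref{eq:christoffel} is Cauchy--Schwarz, and $\beta\,\E\kappa=\beta m<1$. The inlier covariates are standard Gaussian. Now apply Lemma~\ref{lem:lowdeg}.

For part (b), put $x=(p-2)\beta^2$.

\emph{Part (b), $x\le1/6$.} Use the same $X$ and $\kappa$, but with $t=y\sim N(0,1/2)$ and $m=\lfloor1/(2\beta^2)\rfloor$. Mehler's formula gives $\sum_jr^j\,\E h_j(y)^2=(1-r)^{-1/2}$. Hence
\[
\E\kappa=\sum_{j<m}\binom{2j}j4^{-j}=2m\binom{2m}m4^{-m}\le2\sqrt{m/\pi}<1/\beta .
\]
Take $N=\lceil Cd^{p/2}\rceil$. The inlier covariates have law $N(0,I-uu^\top/2)$. By Chevet's inequality \cite{Vershynin}, the moment hypothesis holds with $B=O(\sqrt p+\sqrt d\,|S|^{-1/p})=O(1)$. By the VC inequality, anti-concentration holds with $\delta=\Omega(\beta)$. Since $m-1\ge1/(6\beta^2)$, Lemma~\ref{lem:lowdeg} allows
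\[
D=c\,d^{1-(p-2)/(2(m-1))}\ge c\,d^{1-3x}\ge c\,d^{1/(1+6x)}.
\]

\emph{Part (b), $x>1/6$.} Put $L=\lceil16000\,p\beta^2\rceil$ and $m=\lfloor(L/(24\beta))^2\rfloor$. Then $m-1\ge L^2/(1000\beta^2)\ge16Lp$. Let $\varphi$ be uniform on $[\pi/3,2\pi/3]$, and put $t=\cos\varphi$ and $y=\cos(3L\varphi)$. Thus $y=T_{3L}(t)$, where $T_{3L}$ is the Chebyshev polynomial.

Given $y$, the variable $t$ is uniform on $L$ points. There is one in each of $L$ intervals that tile $[-\frac12,\frac12]$ and have length at least $1/(2L)$. On such an interval $I$ we have $\max_Iq^2\le2L\int_Iq^2+2\int_I|qq'|$. The Gaussian density exceeds $1/3$ on $[-\frac12,\frac12]$, and $\E_\gamma q'^2\le m\,\E_\gamma q^2$ when $\deg q<m$. So \eqref{eq:christoffel} holds with the constant
\[
\kappa=6(1+\sqrt m/L)\le6+1/(4\beta)<1/\beta .
\]

Let $X$ list the orthonormal Hermite polynomials of degree at most $3L$ in $g\in\R^n$, so that $d=\binom{n+3L}{3L}$. Then $T_{3L}(\ip{g,u})=\ip{\ell^*,X}$ with $\norm{\ell^*}=O(1)$. For a unit vector $w$, the function $\ip{X,w}$ is a polynomial in $g$ of degree at most $3L$ and unit Gaussian norm. Under $N(0,I_n)$, hypercontractivity bounds its $L^q$ norm by $q^{3L/2}$. The Carbery--Wright inequality \cite{CW} gives $\Pr[|\ip{X,w}|\le\delta]=O(L\delta^{1/(3L)})$. The inlier law of $g$ has bounded density with respect to $N(0,I_n)$, so both bounds persist up to constant factors.

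Take $N=\lceil d^{2p+1}\rceil$, and let $p'\in[p,2p]$ be an even integer. The empirical moment tensor of order $p'$ has mean squared Frobenius error at most $\E\norm X^{2p'}/|S|=O(1/d)$. Together with the VC inequality, this gives both hypotheses of Theorem~\ref{thm:main} with constants $B$ and $\delta$.

Finally, $N\le Cn^{8Lp}\le Cn^{(m-1)/2}$, and a polynomial of degree $D$ in $X$ has degree at most $3LD$ in $g$. So Lemma~\ref{lem:lowdeg} allows $D=c\sqrt n\ge c'd^{1/(6L)}$. Since $x>1/6$, we have $6L\le C_1x$ for an absolute constant $C_1\ge6$.
\end{proof}

\end{document}
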